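\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\left\langle #1 \right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{rem}[lm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{lm}{section}

\title[Critical exponent for damped waves: a short proof]
{A short proof of the shift of the critical exponent for damped wave equations with potential in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Georgiev, Kubo and Wakasa showed that a suitably matched damping and potential move the critical exponent of the radial semilinear wave equation in 3D to the Strauss exponent of dimension five. We give a short, self-contained proof of their result. Blow-up and both lifespan bounds, subcritical and critical, come from one first order differential inequality, with no iteration. Global existence comes from one convolution estimate, with no splitting into regions.
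\end{abstract}
\maketitle

\section{Introduction}

This note concerns radially symmetric solutions of
\begin{align}
& (\partial_t^2+2w(|x|)\partial_t-\Delta+V(|x|))U=|U|^p
\quad\mbox{in}\ (0,T)\times{\mathbb R}^3, \label{eq:U}\\
& U(0,x)=\ve f_0(|x|),\quad (\partial_tU)(0,x)=\ve f_1(|x|)
\quad\mbox{for}\ x\in{\mathbb R}^3, \label{eq:data}
\end{align}
where $p>1$ and $\ve>0$. Throughout, $w\in C([0,\infty))\cap C^1(0,\infty)$ is positive and decreasing, and for some $r_0>0$
\begin{equation}\label{eq:w}
w(r)=\frac1r\quad\mbox{for}\ r\ge r_0,\qquad
V(r)=w(r)^2-w'(r)\quad\mbox{for}\ r>0.
\end{equation}

Let $p_0(n)$ denote the Strauss exponent, the positive root of $(n-1)p^2-(n+1)p-2=0$. When $w=V=0$, John \cite{J} identified $p_0(3)=1+\sqrt2$ as the threshold between blow-up and small data global existence. D'Abbicco, Lucente and Reissig \cite{DLR} found that the damping $2(1+t)^{-1}\partial_tU$ lowers this threshold to $p_0(5)=(3+\sqrt{17})/4$. Ikeda and Sobajima \cite{IS1} proved blow-up up to a shifted Strauss exponent for damping proportional to $|x|^{-1}$.

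Georgiev, Kubo and Wakasa \cite{GKW} proved that $p_0(5)$ is the critical exponent for \eqref{eq:U}--\eqref{eq:w}, and they bounded the lifespan for $1<p\le p_0(5)$. Their blow-up proof passes through successive pointwise lower bounds to an integral inequality. This is then solved by a lemma of Kubo and Ohta \cite{KO}, which needs an infinite iteration and separate rescalings for $p<p_0(5)$ and $p=p_0(5)$. Their existence proof treats separately $t\gtrless r$, $r\gtrless1$ and three ranges of $p$.

Kato and Kubo \cite{KK} extended these results to $2w(r)=\mu/r+O(r^{-1-\delta})$, refined the decay estimate, and showed that the lifespan bounds are optimal. That paper retains the iteration lemma and the splitting into regions. Blow-up for other pairs of coefficients has been obtained in \cite{DKS,LLTW} by test function methods, which require special solutions of the adjoint equation. For global existence with a small critical damping and no potential, see \cite{AMW}.

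Our aim is to prove both theorems of \cite{GKW} by simpler means. For blow-up, we use that a weighted multiple of the solution increases along outgoing characteristics. Averaging its $p$-th power over the lines $r=\lambda(t-r+R)$, $1\le\lambda\le2$, gives a function $Y$ of $s=t-r$ with
$$
Y'\gtrsim (s+R)^{-p(2p-3)}\,Y^p .
$$
A single integration yields both lifespan bounds. For global existence, we integrate first in the outgoing direction, and only a convolution of two powers remains.

Several ingredients are borrowed. The factorization of the operator, the integral equation, the upper bound for its kernel and the weighted norm are from \cite{GKW}, and the general scheme goes back to \cite{J}. The closest precedent for our blow-up argument is due to Yang and Zhou \cite{YZ}. For $w=V=0$, they average along a characteristic against a weight of exponent $p/(p-1)$, and reach a first order inequality by H\"older's inequality. Their argument requires $p<p_0(3)$ and does not address the lifespan. Functionals obeying first order inequalities also occur in the test function method of \cite{IS2,ISW}. What we add is the choice of the lines above and the comparison along them by monotonicity. With this choice nothing is lost in the averaging, so the critical power needs no separate treatment, such as the slicing iteration reviewed in \cite{T}.

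Section 2 derives the integral equation and states Theorems \ref{thm:bu} and \ref{thm:ge}. They are proved in Sections 3 and 4, respectively. No result from the literature is used in the proofs.

\section{Formulation of the problem and Results}

We write $\jb{x}=1+|x|$ and $s_-=\max\{-s,0\}$. The constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $p$, $w$ and the profiles of the data, never on $\ve$ or $T$. Put
$$
q=2p-3,\qquad m(r)=\exp\int_0^rw(\rho)\,d\rho .
$$
For $p>1$, we have $pq\le1$ if and only if $p\le p_0(5)$, with equality at $p=p_0(5)$. By \eqref{eq:w},
\begin{equation}\label{eq:m}
m\ \mbox{is increasing},\qquad m(r)\sim\jb{r},\qquad w(r)\lesssim\jb{r}^{-1}.
\end{equation}

In terms of $u=rU$, $\varphi=rf_0$ and $\psi=rf_1$, where $r=|x|$, the problem reads
\begin{equation}\label{eq:u}
\begin{aligned}
&(\partial_t-\partial_r+w)(\partial_t+\partial_r+w)u=r^{1-p}|u|^p
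\quad\mbox{in}\ (0,T)\times(0,\infty),\\
&u(t,0)=0,\qquad u(0,r)=\ve\varphi(r),\qquad(\partial_tu)(0,r)=\ve\psi(r).
\end{aligned}
\end{equation}
We always assume $\varphi\in C^1([0,\infty))$, $\varphi(0)=0$ and $\psi\in C([0,\infty))$. A classical solution is one that is $C^2$ in $(0,T)\times(0,\infty)$ and $C^1$ in $[0,T)\times[0,\infty)$.

We replace $t$ by the retarded time $s=t-r$ and take as unknown
$$
v(s,r)=m(r)\,u(s+r,r)\quad\mbox{on}\quad D_T=\{(s,r);\ r\ge0,\ 0\le s+r<T\}.
$$
With
$$
g=\frac{\psi+\varphi'+w\varphi}{m},\qquad
K(\rho,y)=\frac{m(\rho)^2}{m(y)^{p+1}\,y^{p-1}},
$$
we define
\begin{align}
v_0(s,r)&=(m\varphi)(s_-)+\int_{s_-}^rm(\rho)^2g(s+2\rho)\,d\rho, \label{eq:v0}\\
L(G)(s,r)&=\int_{s_-}^r\int_0^{s+\rho}K(\rho,\rho+\eta)\,G(s-2\eta,\rho+\eta)\,d\eta\,d\rho. \label{eq:L}
\end{align}

\begin{prop}\label{prop:rep}
For every classical solution $u$ of \eqref{eq:u},
\begin{equation}\label{eq:int}
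v=\ve v_0+L(|v|^p)\quad\mbox{in}\ D_T.
\end{equation}
\end{prop}

\begin{proof}
Let $z=m^{-1}(\partial_t+\partial_r+w)u$. Since $m'=wm$,
$$
(\partial_t+\partial_r)(mu)=m^2z,\qquad
(\partial_t-\partial_r)z=m^{-p-1}r^{1-p}|mu|^p,
$$
and $z(0,r)=\ve g(r)$. Integrating the second equation along the segment $(s+\rho-\eta,\rho+\eta)$, $0\le\eta\le s+\rho$, and using the first, we get
\begin{align*}
(\partial_rv)(s,\rho)&=m(\rho)^2z(s+\rho,\rho)\\
&=\ve m(\rho)^2g(s+2\rho)+\int_0^{s+\rho}K(\rho,\rho+\eta)\,|v(s-2\eta,\rho+\eta)|^p\,d\eta .
\end{align*}
The boundary and initial conditions give $v(s,s_-)=\ve(m\varphi)(s_-)$. Now integrate over $s_-\le\rho\le r$.
\end{proof}

\begin{rem}
Under the substitution $\sigma=s+\rho-\eta$, $y=\rho+\eta$, equation \eqref{eq:int} becomes
$$
u(t,r)=\ve\frac{v_0(t-r,r)}{m(r)}
+\frac12\iint\frac{m\big(\frac{\sigma+y-t+r}2\big)^2}{m(r)\,m(y)}\,
\frac{|u(\sigma,y)|^p}{y^{p-1}}\,dy\,d\sigma,
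$$
the integral being over $\sigma>0$, $|t-r|<\sigma+y<t+r$, $\sigma-y<t-r$. This is exactly the integral equation of \cite[Section 2]{GKW}.
\end{rem}

From now on, a \emph{solution on} $[0,T)$ is a continuous function $u$ on $[0,T)\times[0,\infty)$ for which \eqref{eq:int} holds. The lifespan $T^*(\ve)$ is the supremum of all $T$ for which a solution exists. By Proposition \ref{prop:rep}, it is at least the lifespan of classical solutions.

The following statements are Theorems 2.1 and 2.2 of \cite{GKW}. The first is assumed there to have compactly supported $\psi$, which we do not need.

\begin{thm}\label{thm:bu}
Let $1<p\le p_0(5)$, $\varphi\equiv0$, $\psi\ge0$ and $\psi\not\equiv0$. Then $T^*(\ve)<\infty$ for every $\ve>0$. Moreover, there is $C^*>0$ such that for $0<\ve\le1$
\begin{equation}\label{eq:life}
T^*(\ve)\le
\begin{cases}
\exp\big(C^*\ve^{-p(p-1)}\big)&\mbox{if}\ p=p_0(5),\\
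C^*\ve^{-p(p-1)/(1+3p-2p^2)}&\mbox{if}\ 1<p<p_0(5).
\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{thm:ge}
Let $p>p_0(5)$ and $\kappa\ge2p-3$. Suppose that $f_0\in C^1([0,\infty))$ and $f_1\in C([0,\infty))$ obey
\begin{equation}\label{eq:decay}
|f_0(r)|\lesssim\jb{r}^{-\kappa-2},\qquad
|f_0'(r)|+|f_1(r)|\lesssim\jb{r}^{-\kappa-3}.
\end{equation}
Then there is $\ve_0>0$ such that, for $0<\ve\le\ve_0$, there is a solution $u$ on $[0,\infty)$ with
\begin{equation}\label{eq:bound}
|u(t,r)|\lesssim\ve\,r\jb{r}^{-2}\jb{t-r}^{-(2p-3)}\quad\mbox{for}\ t,r\ge0.
\end{equation}
\end{thm}

\section{Blow-up}

Let the data be as in Theorem \ref{thm:bu}, and let $v$ satisfy \eqref{eq:int} in $D_T$ with $T<\infty$. Here $g=\psi/m\ge0$. The integrands in \eqref{eq:v0} and in $L(|v|^p)$ are thus non-negative, and they do not depend on $r$. Consequently,
\begin{equation}\label{eq:mono}
v\ge\ve v_0\ge0,\qquad v(s,r)\ \mbox{is non-decreasing in}\ r.
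\end{equation}

Fix $0<\delta<R$ with $R\ge1$ and $c_0:=\frac12\int_\delta^Rg(y)\,dy>0$. In bounding $T$ we may assume $T>5R$, so that $S:=(T-2R)/3>\delta$. The function
$$
f(s,\lambda)=v\big(s,\lambda(s+R)\big),\qquad 0\le s<S,\quad1\le\lambda\le2,
$$
is well defined and continuous, since $s+\lambda(s+R)\le3s+2R<T$.

\begin{lm}\label{lm:low}
We have $f(s,\lambda)\ge c_0\ve$ for $0\le s\le\delta$, and
\begin{equation}\label{eq:key}
f(s,\lambda)\gtrsim(s+R)^{-q}\int_1^\lambda\int_0^sf(b,\xi)^p\,db\,d\xi
\quad\mbox{for}\ 0\le s<S.
\end{equation}
\end{lm}

\begin{proof}
If $0\le s\le\delta$ and $r\ge R$, then $v_0(s,r)\ge\frac12\int_s^{s+2r}g(y)\,dy\ge c_0$, because $m\ge1$. This gives the first claim.

For the second, use $v\ge L(|v|^p)$ at $r=\lambda(s+R)$. In \eqref{eq:L} substitute
$$
\rho=\xi(s+R),\qquad\eta=\frac{s-b}2,\qquad d\eta\,d\rho=\frac{s+R}2\,db\,d\xi,
$$
and keep only the part $1\le\xi\le\lambda$, $0\le b\le s$. There $\rho$ and $y=\rho+\eta$ both lie between $s+R$ and $3(s+R)$, so \eqref{eq:m} gives
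$$
K(\rho,y)\gtrsim(s+R)^{2-2p}=(s+R)^{-q-1}.
$$
Also $y\ge\xi(b+R)$, so \eqref{eq:mono} gives $v(s-2\eta,y)=v(b,y)\ge f(b,\xi)$. These two bounds prove \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bu}]
Let $\gamma=1/(p-1)$, so that $p\gamma=\gamma+1$, and set
$$
Y(s)=\int_0^s\int_1^2(2-\lambda)^{\gamma+1}f(b,\lambda)^p\,d\lambda\,db,\qquad0\le s<S.
$$
This function is $C^1$ and non-decreasing, and $Y(\delta)\gtrsim\ve^p$ by Lemma \ref{lm:low}. H\"older's inequality on $[1,2]$, then \eqref{eq:key} and Fubini's theorem, give
\begin{align*}
Y'(s)^{1/p}&\ge\int_1^2(2-\lambda)^\gamma f(s,\lambda)\,d\lambda\\
&\gtrsim(s+R)^{-q}\int_0^s\int_1^2\Big(\int_\xi^2(2-\lambda)^\gamma\,d\lambda\Big)f(b,\xi)^p\,d\xi\,db
=\frac{(s+R)^{-q}}{\gamma+1}\,Y(s).
\end{align*}
Hence $(s+R)^{-pq}\lesssim Y'/Y^p$ on $[\delta,S)$, and
\begin{equation}\label{eq:final}
\int_\delta^S(s+R)^{-pq}\,ds\lesssim Y(\delta)^{1-p}\lesssim\ve^{-p(p-1)}.
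\end{equation}
Recall that $1-pq=1+3p-2p^2\ge0$ and $S+R=(T+R)/3$. Evaluating the integral, we obtain
$$
\log T\lesssim1+\ve^{-p(p-1)}\quad\mbox{if}\ pq=1,\qquad
T^{1-pq}\lesssim1+\ve^{-p(p-1)}\quad\mbox{if}\ pq<1.
$$
Thus $T^*(\ve)$ is finite, and \eqref{eq:life} holds for $0<\ve\le1$.
\end{proof}

\begin{rem}
This section used only the size of $m$. If $m(r)\sim\jb{r}^{\mu/2}$ with $\mu\ge0$, the same proof gives \eqref{eq:final} with $q=(1+\mu/2)(p-1)-1$, and then $pq\le1$ means $p\le p_0(3+\mu)$. So \cite[Theorem 2.1]{KK} follows as well.
\end{rem}

\section{Small data global existence}

Now $p>p_0(5)$, so $pq>1$ and $q>0$. Put $\theta(r)=r/\jb{r}$. Let $X$ be the Banach space of continuous functions $v$ on $D_\infty$ such that
$$
|v(s,r)|\le A\,\theta(r)\jb{s}^{-q}
$$
for some $A\ge0$, the least such $A$ being the norm $\|v\|$. Both lemmas below rely on the bound
\begin{equation}\label{eq:out}
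\int_0^r\jb{a+\rho}^{-q-1}d\rho\le\min\{r,1/q\}\jb{a}^{-q}\lesssim\theta(r)\jb{a}^{-q}
\quad\mbox{for}\ a,r\ge0.
\end{equation}

\begin{lm}\label{lm:hom}
If \eqref{eq:decay} holds with $\kappa\ge q$, then $v_0\in X$.
\end{lm}

\begin{proof}
Continuity is clear. From \eqref{eq:m} and \eqref{eq:decay},
$$
|(m\varphi)(y)|\lesssim\theta(y)\jb{y}^{-q},\qquad m(y)^2|g(y)|\lesssim\jb{y}^{-q-1}.
$$
The first term of \eqref{eq:v0} vanishes unless $s_-=|s|$, and $\theta(s_-)\le\theta(r)$. It is therefore $O(\theta(r)\jb{s}^{-q})$. In the second term, $m(\rho)\le m(s+2\rho)$ and $s+2\rho=|s|+2(\rho-s_-)$. Its integrand is thus $O(\jb{|s|+\rho-s_-}^{-q-1})$, and \eqref{eq:out} applies with $a=|s|$.
\end{proof}

\begin{lm}\label{lm:inh}
If $G$ is continuous on $D_\infty$ and $|G(s,r)|\le A\,\theta(r)^p\jb{s}^{-pq}$, then $L(G)\in X$ and $\|L(G)\|\lesssim A$.
\end{lm}

\begin{proof}
For $0\le\rho\le y$ and $y>0$, \eqref{eq:m} gives
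$$
K(\rho,y)\,\theta(y)^p\le m(y)^{1-p}\,y\jb{y}^{-p}\lesssim\jb{y}^{-q-1}.
$$
In particular the integrand in \eqref{eq:L} is bounded, and $L(G)$ is continuous by dominated convergence. We enlarge the domain of integration to $0\le\rho\le r$, $\eta\ge0$, and integrate in $\rho$ by \eqref{eq:out}:
\begin{align*}
|L(G)(s,r)|&\lesssim A\int_0^\infty\jb{s-2\eta}^{-pq}\int_0^r\jb{\eta+\rho}^{-q-1}d\rho\,d\eta\\
&\lesssim A\,\theta(r)\int_0^\infty\jb{s-2\eta}^{-pq}\jb{\eta}^{-q}d\eta .
\end{align*}
Write $\alpha=\jb{s-2\eta}$ and $\beta=\jb{\eta}$. Then $\jb{s}\le3\max\{\alpha,\beta\}$. Since $pq\ge q>0$,
$$
\alpha^{-pq}\beta^{-q}\le\max\{\alpha,\beta\}^{-q}\min\{\alpha,\beta\}^{-pq}
\lesssim\jb{s}^{-q}\big(\alpha^{-pq}+\beta^{-pq}\big).
$$
As $pq>1$, the integral of $\alpha^{-pq}+\beta^{-pq}$ with respect to $\eta$ is bounded independently of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ge}]
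Since $\big||v|^p-|\tilde v|^p\big|\le p(|v|+|\tilde v|)^{p-1}|v-\tilde v|$, Lemmas \ref{lm:hom} and \ref{lm:inh} show that $\Phi(v)=\ve v_0+L(|v|^p)$ maps $X$ into itself and satisfies
$$
\|\Phi(v)-\Phi(\tilde v)\|\le C_1(\|v\|+\|\tilde v\|)^{p-1}\|v-\tilde v\|.
$$
Choose $\ve_0>0$ with $C_1(4\ve_0\|v_0\|)^{p-1}\le1/2$, and let $0<\ve\le\ve_0$. On the ball $\|v\|\le2\ve\|v_0\|$ the map $\Phi$ has Lipschitz constant at most $1/2$, and $\Phi(0)=\ve v_0$. So $\Phi$ maps this ball into itself and has a fixed point $v$ there. Then $u(t,r)=v(t-r,r)/m(r)$ is a solution on $[0,\infty)$, and \eqref{eq:bound} follows from $m(r)\sim\jb{r}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW}
E. Adamson, J. Metcalfe and C. Wang,
\emph{The Strauss conjecture for the wave equation with critical damping},
arXiv:2610.14610.

\bibitem{DLR}
M. D'Abbicco, S. Lucente and M. Reissig,
\emph{A shift in the Strauss exponent for semilinear wave equations with a not effective damping},
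J. Differential Equations \textbf{259} (2015), 5040--5073.

\bibitem{DKS}
W. Dai, H. Kubo and M. Sobajima,
\emph{Blow-up for Strauss type wave equation with damping and potential},
Nonlinear Anal. Real World Appl. \textbf{57} (2021), 103195.

\bibitem{GKW}
V. Georgiev, H. Kubo and K. Wakasa,
\emph{Critical exponent for nonlinear damped wave equations with non-negative potential in 3D},
J. Differential Equations \textbf{267} (2019), 3271--3288; arXiv:1810.05956.

\bibitem{IS1}
M. Ikeda and M. Sobajima,
\emph{Life-span of blowup solutions to semilinear wave equation with space-dependent critical damping},
arXiv:1709.04401.

\bibitem{IS2}
M. Ikeda and M. Sobajima,
\emph{Upper bound for lifespan of solutions to certain semilinear parabolic, dispersive and hyperbolic equations via a unified test function method},
arXiv:1710.06780.

\bibitem{ISW}
M. Ikeda, M. Sobajima and K. Wakasa,
\emph{Test function method for blow-up phenomena of semilinear wave equations and their weakly coupled systems},
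arXiv:1807.03937.

\bibitem{J}
F. John,
\emph{Blow-up of solutions of nonlinear wave equations in three space dimensions},
Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{KK}
M. Kato and H. Kubo,
\emph{Critical exponent for nonlinear wave equations with damping and potential terms},
arXiv:2208.06106.

\bibitem{KO}
H. Kubo and M. Ohta,
\emph{On the global behavior of classical solutions to coupled systems of semilinear wave equations},
in: New Trends in the Theory of Hyperbolic Equations, Oper. Theory Adv. Appl. \textbf{159}, Birkh\"auser, 2005, 113--211.

\bibitem{LLTW}
N.-A. Lai, M. Liu, Z. Tu and C. Wang,
\emph{Lifespan estimates for semilinear wave equations with space dependent damping and potential},
arXiv:2102.10257.

\bibitem{T}
H. Takamura,
\emph{A revisit on the critical blow-up for semilinear wave equations in low space dimensions with slicing method},
arXiv:2512.07119.

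\bibitem{YZ}
X. Yang and Z. Zhou,
\emph{Revisit to Fritz John's paper on the blow-up of nonlinear wave equations},
arXiv:1510.08422.

\end{thebibliography}

\end{document}
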